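\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\NN}{\mathrm{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\og}{\overline{g}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[A Short Proof of the Embedding Theorem for AH Manifolds]{A Short Proof of the Isometric Embedding Theorem for Asymptotically Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Nash's theorem, nothing obstructs realizing a closed Riemannian manifold inside some Euclidean space. Usula recently showed that the asymptotically hyperbolic analogue has exactly one obstruction: an isometric embedding into some hyperbolic space, transverse to the sphere at infinity, exists precisely when the metric is Einstein to second order at the boundary. We give a short proof of his theorem, with the same bound on the dimension. Necessity follows from the Gauss equation. For sufficiency, the identity $(1+\rho^2)^2=1+2\rho^2+\rho^4$ yields explicit global formulas for the height function of the embedding and for the metric to which Nash's theorem is applied.
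\end{abstract}

\maketitle

\section{Introduction}

Nash \cite{Nash} proved that for each $k$ there is a Euclidean space containing a smooth isometric copy of every closed Riemannian $k$-manifold. We write $\NN_k$ for the least dimension of such a space. The analytic part of Nash's argument was later simplified by G\"unther \cite{Gunther}; see \cite{Petrunin} for a recent account.

This paper concerns the corresponding problem for \emph{conformally compact} manifolds. Such a manifold $(M,g)$ has a boundary at infinity, along which its sectional curvatures tend to a negative function $\kappa_\infty^g$. It is \emph{asymptotically hyperbolic} when $\kappa_\infty^g\equiv-1$. The natural target is now hyperbolic space $\HH^{N+1}$, compactified as a closed ball, and one asks for embeddings which are smooth up to the boundary and transverse to the sphere at infinity.

The problem was studied by Usula in two papers. In \cite{Usula1} he showed that $\kappa_\infty^g\geq-1$ is necessary for such an embedding and that $\kappa_\infty^g>-1$ is sufficient. In \cite{Usula2} he settled the asymptotically hyperbolic case, where the answer involves the Poincar\'e--Einstein equation $\Ric g+(m-1)g=0$.

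\begin{thm*}[Usula]
For an asymptotically hyperbolic manifold $(M^m,g)$ with $m\geq2$ and boundary defining function $x$, the two conditions below are equivalent.
\begin{enumerate}
\item For some $N\geq m$ there is a smooth embedding $u:M\to\HH^{N+1}$, transverse to $\partial\HH^{N+1}$, with $u^{-1}(\partial\HH^{N+1})=\partial M$ and $u^*g_{\mathrm{hyp}}=g$.
\item $|\Ric g+(m-1)g|_g=O(x^2)$.
\end{enumerate}
When they hold, $N=\NN_{m+1}$ is possible in \textup{(1)}.
\end{thm*}

Our purpose is to give a simpler proof of the whole statement. The only earlier proof we know of is the one in \cite{Usula2}, and we compare with it one implication at a time.

To prove necessity, \cite{Usula2} shows that $\partial M$ is totally geodesic in $M$ for the induced Euclidean metric, transfers this property to a geodesic compactification by comparing two defining functions, and then uses the expansion of the Ricci tensor in normal form. We look instead at the second fundamental form of $M$ in $\HH^{N+1}$. Its norm is $O(x)$, and the Gauss equation is quadratic in it, so (2) follows at once. Combining the Gauss equation with a conformal change in this way is a standard technique; it is used in \cite{PT}, for instance, to find the limiting curvature of a submanifold.

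For sufficiency we keep Usula's strategy. In the half-space model one has to solve
\[
x^2g=dx^2+|d\boldsymbol{v}|^2
\]
for a defining function $x$ and a map $\boldsymbol{v}:M\to\R^N$. The tensor $x^2g-dx^2$ always degenerates along $\partial M$. The idea of \cite{Usula2} is to pull it back from a Riemannian $(m+1)$-manifold, by a map which has the cusp $r\mapsto(s,t)=(r^2,r^3)$ in the normal direction. There, $x$ is obtained by integrating an auxiliary profile function, and the metric is made nondegenerate in the $t$ direction by adding an indefinite term, whose size has to be controlled. This produces a metric over a small collar only. The map is then extended, a second metric is constructed along the image of the interior, a third is chosen away from the image, and the three are patched together.

We replace that construction by the identity
\begin{equation}\label{eq:identity}
(1+\rho^2)^2\,d\rho^2=d\rho^2+\tfrac12\,ds^2+\tfrac19\,dt^2,
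\qquad s=\rho^2,\quad t=\rho^3,
\end{equation}
where $d\rho^2$ means $(d\rho)^2$. After division by $(1+\rho^2)^3$, the first term on the right is $dx^2$ for
\[
x=\frac{\rho}{\sqrt{1+\rho^2}},
\]
and the other two terms are already positive-definite in both cusp variables. Moreover, \eqref{eq:identity} holds for every function $\rho$, including at its critical points, so it can be used on all of $M$ at once. The height function, the map and the metric are then each given by one formula, namely \eqref{eq:formulas}. There is no parameter to adjust and no separate construction for the interior.

No result of \cite{Usula1,Usula2} is assumed below. Apart from textbook material, we use only Nash's theorem and the Graham--Lee normal form, both of which are also used in \cite{Usula2}.

\section{Conformally compact geometry}

Throughout, $M$ is a compact $m$-manifold with boundary $\partial M$ and interior $M^\circ$, and ``smooth on $M$'' means smooth up to the boundary. A \emph{boundary defining function} is a smooth function $x\geq0$ whose zero set is $\partial M$ and whose differential does not vanish at any point of $\partial M$. The quotient of two such functions is smooth and positive. Hence neither the notation $O(x^j)$ nor the next definition depends on the choice of $x$.

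\begin{defn}
A metric $g$ on $M^\circ$ is \emph{conformally compact} if $x^2g$ extends to a smooth Riemannian metric on $M$. It is \emph{asymptotically hyperbolic} if, in addition, $|dx|_{x^2g}=1$ along $\partial M$.
\end{defn}

This agrees with the description in the introduction, because $\kappa_\infty^g$ is the restriction of $-|dx|^2_{x^2g}$ to $\partial M$ \cite{Mazzeo}.

\begin{prop}[{Graham--Lee, \cite[Lemma 5.2]{GrahamLee}}]\label{prop:normal-form}
If $g$ is asymptotically hyperbolic, then $\partial M$ has a collar $[0,\varepsilon)\times\partial M$, with first coordinate $r$, on which
\[
g=\frac{dr^2+h(r)}{r^2}
\]
for a smooth family $h(r)$, $0\leq r<\varepsilon$, of metrics on $\partial M$.
\end{prop}

For the metric $\og=dr^2+h(r)$, the function $r$ has unit gradient and Hessian $\frac12h'(r)$. The conformal transformation law of the Ricci tensor \cite[Theorem 1.159]{Besse} therefore reads
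\begin{equation}\label{eq:ricci}
\Ric g+(m-1)g=\Ric\og+\frac{1}{2r}\Big((m-2)\,h'+(\tr_hh')\,\og\Big).
\end{equation}

\section{p-submanifolds of hyperbolic spaces}

We regard $\HH^{N+1}$ as the closed unit ball of $\R^{N+1}$, with the conformally compact metric
\[
g_{\mathrm{hyp}}=\frac{|d\boldsymbol{y}|^2}{\sigma^2},\qquad\sigma=\frac{1-|\boldsymbol{y}|^2}{2}.
\]
A M\"obius transformation identifies the complement of one boundary point diffeomorphically with the closed half-space $[0,\infty)\times\R^N$. In its coordinates $(X,\boldsymbol{Y})$ we have $g_{\mathrm{hyp}}=X^{-2}(dX^2+|d\boldsymbol{Y}|^2)$.

\begin{defn}
A \emph{p-embedding} $u:M\to\HH^{N+1}$ is a smooth injective immersion for which $\sigma\circ u$ is a boundary defining function on $M$. Its image is a \emph{p-submanifold}. It is \emph{isometric} if $u^*g_{\mathrm{hyp}}=g$ on $M^\circ$.
\end{defn}

The condition on $\sigma\circ u$ says exactly that $u^{-1}(\partial\HH^{N+1})=\partial M$ and that $u$ is transverse to $\partial\HH^{N+1}$. Isometric p-embeddings are thus the maps in condition (1) of the introduction.

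\begin{lem}\label{lem:criterion}
Let $g$ be conformally compact, let $x$ be a boundary defining function, and let $\boldsymbol{v}:M\to\R^N$ be smooth and injective. If $x^2g=dx^2+|d\boldsymbol{v}|^2$, then $u=(x,\boldsymbol{v})$ is an isometric p-embedding into the half-space model of $\HH^{N+1}$.
\end{lem}

\begin{proof}
The injective map $u$ pulls the Euclidean metric back to $x^2g$. This tensor is positive-definite on all of $M$, so $u$ is an immersion. Since $X\circ u=x$, it is a p-embedding and $u^*g_{\mathrm{hyp}}=g$.
\end{proof}

\section{The main theorem}

In this terminology, the statement to be proved is the following.

\begin{thm}\label{thm:main}
An asymptotically hyperbolic manifold $(M^m,g)$, $m\geq2$, has an isometric p-embedding into $\HH^{N+1}$ for some $N\geq m$ exactly when
\begin{equation}\label{eq:APE}
|\Ric g+(m-1)g|_g=O(x^2).
\end{equation}
One may then take $N=\NN_{m+1}$.
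\end{thm}

It is the combination of Proposition \ref{prop:necessity} and Theorem \ref{thm:sufficiency}.

\subsection{Necessity}

\begin{prop}\label{prop:necessity}
If the metric $g$ induced on a p-submanifold $M^m\subset\HH^{N+1}$, $m\geq2$, is asymptotically hyperbolic, then it satisfies \eqref{eq:APE}.
\end{prop}

\begin{proof}
Work in the ball and put $x=\sigma|_M$, so that $\og=x^2g$ is the induced Euclidean metric. Let $\boldsymbol{n}$ be the component of the Euclidean gradient $\nabla\sigma=-\boldsymbol{y}$ normal to $M$. Along $\partial M$ we have
\[
|\boldsymbol{n}|^2=|\nabla\sigma|^2-|dx|^2_{\og}=1-1=0.
\]
As $\boldsymbol{n}$ is smooth on $M$, the quotient $\boldsymbol{n}/x$ is bounded. The hyperbolic and Euclidean vector-valued second fundamental forms of $M$ are related by the conformal transformation law
\[
\II(U,V)=\overline{\II}(U,V)+\og(U,V)\,\frac{\boldsymbol{n}}{x}.
\]
If $U,V$ are $g$-unit vectors, they have Euclidean length $x$. Hence $\II(U,V)$ has Euclidean length $O(x^2)$, that is, hyperbolic length $O(x)$. By the Gauss equation, the sectional curvature of $g$ on an orthonormal pair $U,V$ is
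\[
-1+g_{\mathrm{hyp}}\big(\II(U,U),\II(V,V)\big)-|\II(U,V)|^2_{g_{\mathrm{hyp}}}=-1+O(x^2),
\]
uniformly in $U,V$. Summing over $V$ in an orthonormal basis of $U^\perp$ gives \eqref{eq:APE}.
\end{proof}

\subsection{Sufficiency}

\begin{thm}\label{thm:sufficiency}
Every asymptotically hyperbolic manifold $(M^m,g)$, $m\geq2$, satisfying \eqref{eq:APE} has an isometric p-embedding into $\HH^{\NN_{m+1}+1}$.
\end{thm}

Fix such a manifold, and a collar as in Proposition \ref{prop:normal-form}. The curvature hypothesis enters only through the following splitting, which is also the starting point in \cite{Usula2}.

\begin{lem}\label{lem:splitting}
There are smooth families $a(s),b(s)$, $0\leq s<\varepsilon^2$, of symmetric $2$-tensors on $\partial M$ with $h(r)=a(r^2)+r^3b(r^2)$.
\end{lem}

\begin{proof}
Let $\og=r^2g$. On $2$-tensors we have $|\cdot|_g=r^2|\cdot|_{\og}$, so the left side of \eqref{eq:ricci} is $\og$-bounded near $\partial M$. Hence $(m-2)h'+(\tr_hh')\og=0$ at $r=0$. Evaluating on $(\partial_r,\partial_r)$ shows that $h'(0)$ is trace-free. It follows that $h'(0)=0$: for $m>2$ by the same equation, and for $m=2$ because $\dim\partial M=1$.

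Extend $h$ to a smooth family of symmetric tensors for $|r|<\varepsilon$. Its odd part vanishes to third order at $0$, so $h=e_0+r^3e_1$ with $e_0,e_1$ smooth and even in $r$. Finally, a smooth even family $e$ is a smooth function of $s=r^2$, as observed by Whitney \cite{Whitney}. Indeed,
\[
\partial_se=\frac{e'(r)}{2r}=\frac12\int_0^1e''(\theta r)\,d\theta
\]
is again smooth and even in $r$. By induction, all derivatives of $e$ in $s$ and along $\partial M$ extend continuously to $s=0$.
\end{proof}

Let $M_e$ be the compact manifold with boundary obtained from $M$ by using $s=r^2$ in place of $r$ as the collar coordinate. This change of smooth structure is familiar from the study of even metrics \cite{Guillarmou,EG}. It does not alter the interior, and the identity map $M\to M_e$ is smooth. We denote by $t$ the second coordinate on $M_e\times\R$.

\begin{prop}\label{prop:key}
There are a boundary defining function $x$ on $M$, a smooth injective map $F:M\to M_e\times\R$, and a smooth symmetric $2$-tensor $\cG$ on $M_e\times\R$ such that:
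\begin{enumerate}
\item $x^2g=dx^2+F^*\cG$;
\item $\cG$ is positive-definite on $T_q(M_e\times\R)$ for every $q\in F(M)$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a smooth non-increasing function $\chi(r)$, equal to $1$ near $0$ and to $0$ for $r\geq\varepsilon/2$. Let $\rho=\int_0^r\chi$, extended to $M$ as a constant outside the collar. This is a boundary defining function equal to $r$ near $\partial M$. Since $0\leq r\chi\leq\rho$, we have $|d\rho|_g\leq\rho$ on $M^\circ$, that is,
\[
\gamma:=\rho^2g-d\rho^2\geq0.
\]
Near $\partial M$ we have $\gamma=h(r)$. From now on $s$ denotes $\rho^2$, a smooth function on all of $M_e$ which is the collar coordinate near the boundary.

Put $B=\chi(r)\,b(r^2)$, extended by zero, and $A=\gamma-\rho^3B$. By Lemma \ref{lem:splitting}, these tensors equal $b(s)$ and $a(s)$ near the boundary, so both are smooth on $M_e$. Define
\begin{equation}\label{eq:formulas}
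x=\frac{\rho}{\sqrt{1+\rho^2}},\qquad
F(p)=\big(p,\rho(p)^3\big),\qquad
\cG=\frac{A+tB}{1+s}+\frac{\frac12\,ds^2+\frac19\,dt^2}{(1+s)^3}.
\end{equation}
Then $x$ is a boundary defining function, $F$ is smooth and injective, and $\cG$ is smooth.

(1) We have $dx=(1+\rho^2)^{-3/2}d\rho$ and $F^*(A+tB)=\gamma$. Therefore
\[
dx^2+F^*\cG
=\frac{\gamma}{1+\rho^2}+\frac{(1+2\rho^2+\rho^4)\,d\rho^2}{(1+\rho^2)^3}
=\frac{\gamma+d\rho^2}{1+\rho^2}
=x^2g
\]
on $M^\circ$, and hence on $M$ by continuity.

(2) At $F(p)$, the form $A+tB$ equals $\gamma$ if $p\in M^\circ$, and $h(0)$ if $p\in\partial M$. So $\cG$ is there a combination, with positive coefficients, of the three non-negative forms $A+tB$, $ds^2$ and $dt^2$. These have no common nonzero null vector, because $\gamma+ds^2/(4s)=\rho^2g$ is positive-definite on $T_pM_e$ in the first case, and $h(0)+ds^2$ is in the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sufficiency}]
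Regard $\R$ as an open arc of $S^1$. By Proposition \ref{prop:key}(2), $\cG$ is a metric near the compact set $F(M)\subset M_e\times S^1$. Interpolating with an arbitrary metric by a cutoff function, we get a metric on $M_e\times S^1$ equal to $\cG$ near $F(M)$. Extend it smoothly to the double, a closed $(m+1)$-manifold. Nash's theorem gives an isometric embedding $\boldsymbol{w}$ of the double into $\R^{\NN_{m+1}}$.

The map $\boldsymbol{v}=\boldsymbol{w}\circ F$ is smooth and injective, and by Proposition \ref{prop:key}(1),
\[
dx^2+|d\boldsymbol{v}|^2=dx^2+F^*\cG=x^2g.
\]
By Lemma \ref{lem:criterion}, $(x,\boldsymbol{v})$ is an isometric p-embedding of $(M,g)$ into $\HH^{\NN_{m+1}+1}$.
\end{proof}

\end{document}
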